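\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that regularized random graphs concentrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $A$ be the adjacency matrix of a random graph on $n$ vertices whose edges
  are independent and have probabilities at most $d/n$.
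  Le, Levina and Vershynin proved that if the edges at the high-degree vertices
  are reweighted in any way that brings all degrees down to $O(d)$, then the new
  matrix satisfies $\|A'-\E A\|=O(\sqrt d)$ with high probability.
  We give a short, self-contained proof of the full version of their theorem.
  The idea is to clip the products in the quadratic form. After clipping, the form
  is a plain sum over the level sets of the test vector, and one union bound based
  on Bennett's inequality controls every level.
  The proof needs no factorization theorem, graph decomposition or dyadic case
  analysis. It also improves the factor $r^{3/2}$ in the bound that holds with
  probability $1-n^{-r}$ to $\sqrt r$.
\end{abstract}

\maketitle

\section{Introduction}

A spectral algorithm for a random network sees one adjacency matrix $A$ and tries
to learn something about the mean $\E A$. Its success usually rests on a bound for
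the spectral norm $\|A-\E A\|$, since such a bound transfers information about
eigenvalues and eigenvectors from one matrix to the other. For sparse graphs, the
bounds of the correct order have had rather long proofs. The purpose of this paper
is to give a short one.

We work in the \emph{inhomogeneous Erd\H{o}s--R\'enyi model} $G(n,(p_{ij}))$.
Thus $A$ is symmetric, and its entries $A_{ij}$, $i\le j$, are independent
Bernoulli variables with means $p_{ij}$. (To forbid loops, take $p_{ii}=0$.)
The degree of a vertex in a weighted graph is the sum of the corresponding row.
Throughout the paper,
\[
  d=\max_{ij} np_{ij},
\]
and we exclude the trivial case $d=0$.

\subsection{High degrees obstruct concentration}

The natural size of $\|A-\E A\|$ is $\sqrt d$, and a bound of this order holds with
high probability when $d=\Omega(\log n)$; see \cite{FO,LR}. It fails for sparser
graphs. In $G(n,d/n)$ with $d$ fixed, the largest degree tends to infinity, and
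$\|A\|$ grows like its square root \cite{KS}, while $\|\E A\|$ stays bounded.

\subsection{Reweighting removes the obstruction}

U.~Feige and E.~Ofek \cite{FO} recovered the order $\sqrt d$ by deleting the
vertices of high degree. C.~Le, E.~Levina and R.~Vershynin \cite{LLV} found that
these vertices may be kept, provided that their edges are made lighter, and that it
does not matter how this is done. Here is an informal statement of their result.
The precise one is Theorem~\ref{thm: formal}.

\begin{theorem}[Regularized graphs concentrate \cite{LLV}] \label{thm: informal}
  In a random graph from $G(n,(p_{ij}))$, lower the weights of the edges at the
  vertices of degree above $2d$ by any rule. Suppose that every row of the resulting
  adjacency matrix $A'$ has sum at most $2d$, or merely has Euclidean norm at most
  $\sqrt{2d}$. Then, with high probability,
  \[
    \|A'-\E A\|=O(\sqrt d).
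  \]
\end{theorem}

In \cite{LLV}, this theorem is the source of a concentration bound for regularized
Laplacians and of a guarantee for spectral clustering in sparse networks.

\subsection{Earlier approaches}

The proof in \cite{LLV} splits the adjacency matrix into a part that concentrates,
a part with sparse rows and a part with sparse columns. The splitting is built in
$O(\log n)$ rounds. Each round uses Grothendieck--Pietsch factorization and three
probabilistic estimates that hold uniformly over submatrices.

The older method of J.~Kahn and E.~Szemer\'edi \cite{FKS}, used in
\cite{FO,LR,CRV}, divides the terms of the quadratic form into \emph{light} and
\emph{heavy} ones. The light terms are easy. For the heavy terms one proves a
discrepancy bound for the number of edges between two sets, and then estimates a
double sum over dyadic scales, case by case. This method handles the deletion of
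vertices. As \cite[Remark~2.4]{LLV} points out, a general reweighting presents a
further obstacle, because it disturbs the cancellation among the light terms.

The treatment of heavy terms has recently been reorganized in work on tensors.
Z.~Zhou and Y.~Zhu \cite{ZZ} sum over dyadic classes with the help of a joint
discrepancy bound for families of boxes. K.~Lucca and L.~Pesenti \cite{LP} dominate
the heavy part by normalized indicator tensors, for entry probabilities of order at
most $n^{-1-\varepsilon}$. In another direction, sharp norm bounds are available
from moment computations \cite{Seginer,BvH} and from non-backtracking matrices
\cite{BBK}. The results just listed are not stated for arbitrary reweightings.

\subsection{Clipping replaces the case analysis}

Our proof keeps the light and heavy terms of \cite{FKS} and adds two observations.

The first concerns the product $|x_ix_j|$ of two coordinates of a test vector. If we
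clip it at a level of about $\sqrt d\,\min(x_i^2,x_j^2)$, the quadratic form
concentrates uniformly in $x$, with no assumption on the degrees. This takes a single
union bound, which serves for the light and the heavy terms alike. The loss from
clipping is controlled by the row norms of $A'$ through the inequality
$ab\le a^2+b^2$.

The second is that we may enlarge the test vector on the reweighted vertices at almost
no cost in norm. Every reweighted edge then becomes heavy, and the obstacle mentioned
above disappears.

Several ingredients come from earlier work. Lattice test vectors, and the use of
degrees for pairs of very unequal coordinates, go back to \cite{FKS,FO}. Rounding a
test vector without loss when the diagonal vanishes is a device of Y.~Bilu and
N.~Linial \cite{BL}. Bennett-type tails are used within the Kahn--Szemer\'edi method
in \cite{CGJ}. Inequality \eqref{eq: pointwise} below is a termwise relative of the
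Cauchy--Schwarz argument in \cite[Section~3.6]{LLV}. Our union bound over truncated
vectors is close in spirit to \cite{ZZ}, where a coordinate class shared by many boxes
is paid for only once; see also \cite{Tikhomirov} for the entropy of level sets in a
different problem. We have not seen the two observations above in the literature.

\subsection{Organization of the paper}

Section~\ref{s: reduction} gives the precise form of Theorem~\ref{thm: informal} and
derives it from a bound on clipped quadratic forms, Theorem~\ref{thm: clipped}.
That bound is proved in Section~\ref{s: clipped}. Section~\ref{s: questions} lists two
questions.

\section{Full version of Theorem~\ref{thm: informal}, and reduction to clipped forms}
\label{s: reduction}

We write $C,C_1,C_2,\ldots$ for absolute constants.

\begin{theorem}[Regularized graphs concentrate, full version] \label{thm: formal}
  Let $A$ be drawn from $G(n,(p_{ij}))$ and let $r\ge1$. With probability at least
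  $1-n^{-r}$, the following is true for all sets $S\subset[n]$ with $|S|\le 10rn/d$
  and all symmetric matrices $A'$ such that
  \[
    0\le A'_{ij}\le A_{ij}\ \text{ for all } i,j,
    \qquad
    A'_{ij}=A_{ij}\ \text{ for } i,j\notin S.
  \]
  If $d'=\max_i\sum_j (A'_{ij})^2$, then
  \[
    \|A'-\E A\|\le C\sqrt{r(d+d')}.
  \]
\end{theorem}

\begin{remark}[Comparison with the original statement]
  Theorem~2.1 of \cite{LLV} allows $|S|\le10n/d$ and gives the bound
  $Cr^{3/2}(\sqrt d+\sqrt{d'})$. In its first part, $d'$ is the maximal degree of the
  reweighted graph. This is at least our $d'$, because the entries of $A'$ lie in
  $[0,1]$. In its second part, $d'$ is defined through the Euclidean norms of the rows,
  and it has to be read as the maximal \emph{squared} norm, as in Theorem~1.1 and
  Section~3.6 of that paper. (Without the square, $G(n,1/n)$ with $A'=A$ would be a
  counterexample.) So Theorem~\ref{thm: formal} contains both parts.
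\end{remark}

\begin{remark}[The informal version follows]
  We only need to know that there are at most $10n/d$ vertices of degree above $2d$.
  Fix a set $U$ with $|U|>10n/d$, and let $Y$ be half the sum of the degrees of its
  vertices. Then $Y$ is a sum of independent $[0,1]$-valued variables, and
  $\E Y\le\mu:=d|U|/2$, where $\mu>5n$. If all these degrees exceed $2d$, then $Y>2\mu$.
  By Chernoff's bound, this has probability at most $(e/4)^{\mu}$. Summing over $U$
  gives a failure probability of at most $2^n(e/4)^{5n}\le e^{-n}$.
\end{remark}

\begin{remark}[Directed graphs]
  For a matrix $A$ with all entries independent, apply Theorem~\ref{thm: formal}, with
  $2r$ in place of $r$, to the bipartite graph with adjacency matrix
  $\left(\begin{smallmatrix}0&A\\A^\tran&0\end{smallmatrix}\right)$. This gives the
  same result, with $d'$ now the maximum over both rows and columns.
\end{remark}

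\subsection{Clipped quadratic forms}

Fix $r\ge1$. We use the threshold, the set of test vectors and the \emph{clipped product}
\[
  \kappa=\sqrt{d/r},\qquad
  \TT=\{x\in\Z^n:\ \|x\|_2^2\le25n\},\qquad
  g(u,v)=\min\big(|uv|,\ \kappa u^2,\ \kappa v^2\big).
\]
All the probability needed for Theorem~\ref{thm: formal} is in the next result.

\begin{theorem}[Clipped forms concentrate] \label{thm: clipped}
  Let $f:\Z^2\to\R$ be a fixed function with $|f|\le g$. With probability at least
  $1-\frac12n^{-r}$,
  \[
    \Big|\sum_{i<j}(A_{ij}-p_{ij})f(x_i,x_j)\Big|\le C_1r\kappa n
    \qquad\text{for all } x\in\TT.
  \]
\end{theorem}

The proof is in Section~\ref{s: clipped}. We first show how the result is used.

\subsection{Deduction of Theorem~\ref{thm: formal}}

Consider the functions
\[
  f_1(u,v)=uv\,\one_{\{|uv|\le\kappa\}},\qquad
  f_2(u,v)=g(u,v)\,\one_{\{|uv|>\kappa\}}.
\]
Clearly $|f_2|\le g$. Also $|f_1|\le g$, because nonzero integers satisfy
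$\kappa\le\kappa\min(u^2,v^2)$. So with probability at least $1-n^{-r}$, the conclusion
of Theorem~\ref{thm: clipped} holds for both functions. This event does not refer to $S$
or $A'$, and the rest of the argument is deterministic. Take any $S$ and $A'$ as in
Theorem~\ref{thm: formal}, and put
\[
  K=\sqrt{(d+d')/r},\qquad\text{so that}\quad K\ge\kappa
  \quad\text{and}\quad rK=\sqrt{r(d+d')}.
\]
The diagonal entries of $A'-\E A$ are at most
$\max_i\max(A'_{ii},p_{ii})\le\sqrt{d+d'}\le rK$ in absolute value. It therefore
suffices to prove that the off-diagonal part $B$ of $A'-\E A$ satisfies $\|B\|\le CrK$.

\medskip
\textbf{Step 1. Choosing the test vector.}
Pick $y\in\R^n$ with $\|y\|_2^2=n$ and $|y^\tran By|=n\|B\|$. Define positive integers
\[
  w_i=1+\big\lfloor\max\big(|y_i|,\ \kappa\one_{\{i\in S\}}\big)\big\rfloor .
\]
Since $\kappa^2|S|\le10n$, we have $\|w\|_2\le\sqrt n+\sqrt{11n}\le5\sqrt n$.
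The box $\prod_i[-w_i,w_i]$ contains $y$. As $B$ has zero diagonal, $x^\tran Bx$ is affine
in each coordinate of $x$, so $|x^\tran Bx|$ attains its maximum over the box at a corner
$x$. This corner belongs to $\TT$ and satisfies
\begin{equation} \label{eq: corner}
  n\|B\|\le2\Big|\sum_{i<j}B_{ij}x_ix_j\Big|,\qquad
  |x_i|\ge1\ \text{ for all } i,\qquad
  |x_i|>\kappa\ \text{ for } i\in S.
\end{equation}
Call a pair $i<j$ \emph{light} if $|x_ix_j|\le\kappa$ and \emph{heavy} otherwise. Denote
the two sets of pairs by $\LL$ and $\HH$.

\medskip
\textbf{Step 2. Light pairs.}
By \eqref{eq: corner}, every pair that meets $S$ is heavy. Hence $A'_{ij}=A_{ij}$ on $\LL$,
and the bound for $f_1$ reads
\begin{equation} \label{eq: light}
  \Big|\sum_{\LL}B_{ij}x_ix_j\Big|\le C_1r\kappa n.
\end{equation}

\medskip
\textbf{Step 3. Heavy pairs.}
Here we use only $|B_{ij}|\le p_{ij}+A'_{ij}$. A heavy pair has
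$|x_ix_j|\le x_i^2x_j^2/\kappa$. Since $d=r\kappa^2$, this gives
\begin{equation} \label{eq: heavy mean}
  \sum_{\HH}p_{ij}|x_ix_j|\le\frac{d}{n\kappa}\,\|x\|_2^4\le625\,r\kappa n.
\end{equation}
Because $g(x_i,x_j)\le|x_ix_j|$, the bound for $f_2$ and \eqref{eq: heavy mean} together yield
\begin{equation} \label{eq: heavy clipped}
  \sum_{\HH}A_{ij}\,g(x_i,x_j)\le C_2r\kappa n,\qquad C_2=C_1+625.
\end{equation}
To remove the clipping, we claim that every pair satisfies
\begin{equation} \label{eq: pointwise}
  A'_{ij}|x_ix_j|\le\frac{(A'_{ij})^2(x_i^2+x_j^2)}{K}+\frac K\kappa\,A_{ij}\,g(x_i,x_j).
\end{equation}
If $A_{ij}=0$, both sides vanish, so let $A_{ij}=1$. If $g(x_i,x_j)=|x_ix_j|$, the last term
alone exceeds or equals the left side. Otherwise $g(x_i,x_j)=\kappa x_j^2$, say, and
\eqref{eq: pointwise} follows from $ab\le a^2/K+Kb^2$ with $a=A'_{ij}|x_i|$ and $b=|x_j|$.

Now sum \eqref{eq: pointwise} over $\HH$. By the definition of $d'$, we have
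$\sum_{i<j}(A'_{ij})^2(x_i^2+x_j^2)\le d'\|x\|_2^2$. Using \eqref{eq: heavy clipped} and
$d'\le rK^2$, we get
\begin{equation} \label{eq: heavy}
  \sum_{\HH}A'_{ij}|x_ix_j|\le\frac{25nd'}{K}+C_2rKn\le(25+C_2)\,rKn.
\end{equation}
Inserting \eqref{eq: light}, \eqref{eq: heavy mean} and \eqref{eq: heavy} into
\eqref{eq: corner} gives $\|B\|\le CrK$, which proves Theorem~\ref{thm: formal}. \qed

\section{Proof of Theorem~\ref{thm: clipped}} \label{s: clipped}

\subsection{Outline of the argument}

We factor $\kappa\min(x_i^2,x_j^2)$ out of $f(x_i,x_j)$. The integer $\min(x_i^2,x_j^2)$
counts the levels $t=1,2,\ldots$ that both $x_i^2$ and $x_j^2$ reach. So the form becomes a
sum over $t$, in which the $t$-th term has coefficients bounded by $1$ and sees only the
coordinates with $x_i^2\ge t$.

Suppose there are $s$ such coordinates. They can be specified in $(Cn/s)^{2s}$ ways. On the
other hand, the $t$-th term has variance $O(rs/t)$, and a deviation of order $r(s+n/t^2)$
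exceeds this variance by a factor of order at least $\sqrt{n/s}$. Bennett's inequality turns
that factor into a probability small enough for the union bound. Finally, the deviations add
up over $t$ to $O(rn)$.

\subsection{Bennett's inequality}

We need only the following weak form of the inequality in \cite{Bennett}.

\begin{lemma}[Bennett's inequality] \label{lem: Bennett}
  Let $X_k$ be finitely many independent mean zero random variables with $|X_k|\le1$ and
  $\sum_k\E X_k^2\le\sigma^2$. Then, for $a\ge\sigma^2>0$,
  \[
    \Prob{\Big|\sum_kX_k\Big|\ge a}\le2\Big(\frac{e\sigma^2}{a}\Big)^a.
  \]
\end{lemma}

\begin{proof}
For $\lambda\ge0$, the Taylor series gives $e^{\lambda X_k}\le1+\lambda X_k+e^\lambda X_k^2$,
so $\E e^{\lambda X_k}\le\exp(e^\lambda\E X_k^2)$. By Markov's inequality,
$\Prob{\sum_kX_k\ge a}\le\exp(e^\lambda\sigma^2-\lambda a)$. Take $e^\lambda=a/\sigma^2$,
and repeat the argument for $-X_k$.
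\end{proof}

\subsection{Concentration on one level}

Let $h(u,v)=0$ if $uv=0$, and otherwise let
\[
  h(u,v)=\frac{f(u,v)}{\kappa\min(u^2,v^2)}.
\]
For $uv\ne0$, the assumption $|f|\le g$ says that
\begin{equation} \label{eq: h}
  |h(u,v)|\le1\qquad\text{and}\qquad
  h(u,v)^2\le\frac{\max(u^2,v^2)}{\kappa^2\min(u^2,v^2)}.
\end{equation}
For $z\in\Z^n$, define
\[
  F(z)=\sum_{i<j}(A_{ij}-p_{ij})\,h(z_i,z_j).
\]

\begin{lemma}[One level] \label{lem: level}
  With probability at least $1-\frac12n^{-r}$, every nonzero $z\in\TT$ satisfies
  \[
    |F(z)|\le200r\Big(s+\frac n{t^2}\Big),
  \]
  where $s$ is the size of the support of $z$ and $t$ is the smallest nonzero value of $z_i^2$.
\end{lemma}

\begin{proof}
Fix $z$ and let $I$ be its support. By \eqref{eq: h}, the terms of $F(z)$ are bounded by $1$,
and the sum of their variances is at most
\[
  \frac dn\sum_{\substack{i<j\\ i,j\in I}}\frac{z_i^2+z_j^2}{\kappa^2t}
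  \le\frac{r}{nt}\cdot s\|z\|_2^2\le\frac{25rs}{t}=:\sigma^2.
\]
Put $a=200r(s+n/t^2)$. By the inequality of arithmetic and geometric means,
\[
  \frac a{\sigma^2}=8\Big(t+\frac n{st}\Big)\ge16\sqrt{\frac ns}\ge e\sqrt{\frac{20n}s}.
\]
Since $a\ge200rs$, Lemma~\ref{lem: Bennett} gives
\begin{equation} \label{eq: fixed z}
  \Prob{|F(z)|\ge a}\le2\Big(\frac{20n}s\Big)^{-100rs}.
\end{equation}

Next we count the vectors $z\in\TT$ with support of size $s$. Such a vector is determined by
its support $I$, its signs, and the successive partial sums of the numbers $z_i^2$, $i\in I$.
These partial sums form an $s$-element subset of $\{1,\ldots,25n\}$. Hence the number of
vectors is at most
\[
  \binom ns2^s\binom{25n}s\le\Big(\frac{50e^2n^2}{s^2}\Big)^s\le\Big(\frac{20n}s\Big)^{2s}.
\]
The function $(20n/s)^s$ increases for $1\le s\le n$, so it is at least $20n$ there. Summing
\eqref{eq: fixed z} over all $z$, we find that the lemma fails with probability at most
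\[
  \sum_{s=1}^n2\Big(\frac{20n}s\Big)^{-98rs}\le2n(20n)^{-98r}\le\frac12n^{-r}. \qedhere
\]
\end{proof}

\subsection{Adding up the levels}

\begin{proof}[Proof of Theorem~\ref{thm: clipped}]
Assume the conclusion of Lemma~\ref{lem: level}, and let $x\in\TT$. For $t=1,2,\ldots$, let
$x^{(t)}$ be obtained from $x$ by replacing with zero every coordinate with $x_i^2<t$. Let
$s_t$ be the size of its support. Then $x^{(t)}\in\TT$, and $\sum_ts_t=\|x\|_2^2\le25n$.

The number $h(x_i^{(t)},x_j^{(t)})$ equals $h(x_i,x_j)$ for $t\le\min(x_i^2,x_j^2)$, and it
vanishes for larger $t$. Therefore $f(x_i,x_j)=\kappa\sum_th(x_i^{(t)},x_j^{(t)})$, and so
\[
  \sum_{i<j}(A_{ij}-p_{ij})f(x_i,x_j)=\kappa\sum_{t\ge1}F(x^{(t)}).
\]
All nonzero coordinates of $x^{(t)}$ have squares at least $t$, and $F(0)=0$. Thus
Lemma~\ref{lem: level} bounds the absolute value of the right side by
\[
  200r\kappa\sum_{t\ge1}\Big(s_t+\frac n{t^2}\Big)\le200r\kappa\,(25n+2n).
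\]
This proves the theorem with $C_1=5400$.
\end{proof}

\section{Further questions} \label{s: questions}

\subsection{What is the right dependence on $r$?}

The factor $\sqrt r$ in Theorem~\ref{thm: formal} comes from the choice $\kappa=\sqrt{d/r}$.
We do not claim that it is optimal. It would be interesting to find the true tail of
$\|A'-\E A\|$ in terms of $n$, $d$ and $d'$.

\subsection{Dependent edges?}

In the proof of Theorem~\ref{thm: formal}, independence enters only through
Lemma~\ref{lem: Bennett}, applied to linear functions of $A$. Tail bounds of a similar kind
are known for random regular graphs \cite{CGJ}. For which models with dependent edges can
clipping replace the usual analysis of heavy pairs?

\end{document}
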